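\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=3.5 cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lyapunov exponent of extended Harper's model]{Approximate eigenfunctions, duality, and the Lyapunov exponent of extended Harper's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Jitomirskaya and Marx for the Lyapunov exponent of extended Harper's model. It holds for all couplings, all irrational frequencies, and every energy in the spectrum. We show directly that the exponents of the model and of its dual cannot both be positive on the spectrum, and Thouless' formula does the rest. The proof uses neither Avila's global theory, nor continuity of the Lyapunov exponent, nor localization. Singular cocycles and the self-dual region need no separate treatment.
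\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Fix an irrational number $\beta$, and write $\T:=\mathbb{R}/\Z$ and $e(x):=\ee^{2\pi i x}$. Two trigonometric polynomials $c\not\equiv 0$ and $v$, the second real-valued, define a family of self-adjoint Jacobi operators on $l^2(\Z)$,
\begin{equation} \label{eq_ham}
(H_\theta\psi)_k := v(\theta+k\beta)\psi_k + c(\theta+k\beta)\psi_{k+1} + \overline{c(\theta+(k-1)\beta)}\,\psi_{k-1}, \quad \theta\in\T .
\end{equation}
\emph{Extended Harper's model} is the case
\begin{equation} \label{eq_ehm}
c(x)=\lambda_3\, e(-x-\tfrac{\beta}{2})+\lambda_2+\lambda_1\, e(x+\tfrac{\beta}{2}), \qquad v(x)=2\cos 2\pi x .
\end{equation}
It describes an electron that hops between nearest and next nearest neighbors of a planar lattice in a magnetic field of flux $\beta$ \cite{Th}. For $\lambda_1=\lambda_3=0$ it is a multiple of the almost Mathieu operator. As in \cite{JM}, the couplings are real and not all zero, with $\lambda_2\geq 0$ and $\lambda_1+\lambda_3\geq 0$. They fall into three regions:
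\begin{description}
\item[region I] $\lambda_1+\lambda_3\leq 1$ and $\lambda_2\leq 1$,
\item[region II] $\lambda_2\geq\max\{1,\lambda_1+\lambda_3\}$,
\item[region III] $\lambda_1+\lambda_3\geq\max\{1,\lambda_2\}$.
\end{description}

The transfer matrix of the equation $H_\theta\psi=E\psi$ is $A^E(x)/c(x)$, where
\begin{equation} \label{eq_A}
A^E(x):=\begin{pmatrix} E-v(x) & -\overline{c(x-\beta)} \\ c(x) & 0\end{pmatrix}.
\end{equation}
With $A^E_n(x):=A^E(x+(n-1)\beta)\cdots A^E(x)$, its Lyapunov exponent (LE) is $L(E)=\Lambda(E)-I(c)$, where
\begin{equation} \label{eq_le}
\Lambda(E):=\lim_{n\to\infty}\frac1n\int_\T\log\norm{A_n^E(x)}\,\ud x, \qquad I(c):=\int_\T\log\abs{c(x)}\,\ud x .
\end{equation}
The function $c$ may have zeros on $\T$, in which case the cocycle is called singular.

The purpose of this article is to give an elementary proof of the following theorem of Jitomirskaya and Marx.

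\begin{theorem}[\cite{JM}, Theorem 1.1] \label{thm_main}
Let $\beta$ be irrational and $\theta\in\T$, and let $E$ be in the spectrum of extended Harper's operator $H_\theta$. In regions II and III, $L(E)=0$. In region I,
\begin{equation} \label{eq_main}
L(E)=\begin{cases}
\log\dfrac{1+\sqrt{1-4\lambda_1\lambda_3}}{2\max\{\lambda_1,\lambda_3\}} & \text{if } \lambda_2\leq\lambda_1+\lambda_3, \\[3ex]
\log\dfrac{1+\sqrt{1-4\lambda_1\lambda_3}}{\lambda_2+\sqrt{\lambda_2^2-4\lambda_1\lambda_3}} & \text{if } \lambda_2\geq\lambda_1+\lambda_3 .
\end{cases}
\end{equation}
\end{theorem}

For the almost Mathieu operator this is the Aubry--Andr\'e formula \cite{AA}. It was established at all energies in the spectrum and all irrational frequencies by Bourgain and Jitomirskaya \cite{BJ}, through continuity of the LE, and again by Avila \cite{Av} as an application of his global theory. In regions I and II the values above were predicted in \cite{Th,HTHK}. Marx \cite{Ma} proved them for Diophantine $\beta$, using the localization theorem of \cite{JKS}.

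The proof of the full statement in \cite{JM} complexifies the phase. It rests on three substantial results: continuity of the LE for singular analytic cocycles, quantization of the acceleration, and the equivalence of regularity and uniform hyperbolicity when the LE is positive. Avila, Jitomirskaya and Sadel \cite{AJS} later obtained all three for analytic cocycles of any dimension, by a Brownian motion argument and an analysis of dominated splittings. Every proof of Theorem \ref{thm_main} that we know of depends on results of this kind.

We use none of them. Let $\widehat H_x$ be the \emph{dual} family, that is, the operators (\ref{eq_ham}) with coefficients
\begin{equation} \label{eq_dual}
\hat c(x)=\lambda_1\, e(-x-\tfrac{\beta}{2})+1+\lambda_3\, e(x+\tfrac{\beta}{2}), \qquad \hat v(x)=2\lambda_2\cos 2\pi x ,
\end{equation}
and let $\widehat L(E)$ be its LE. It is classical that $L+I(c)=\widehat L+I(\hat c)$. Theorem \ref{thm_main} therefore reduces to the evaluation of two integrals, once we know the following.

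\begin{theorem} \label{thm_dich}
Let $\beta$ be irrational and $\theta\in\T$, and let $E$ be in the spectrum of extended Harper's operator $H_\theta$. Then $L(E)=0$ or $\widehat L(E)=0$.
\end{theorem}

In particular, duality does decide the self-dual region III: there $I(c)=I(\hat c)$, so the two exponents are equal and must both vanish.

Theorem \ref{thm_dich} comes from one inequality, applied twice. The inequality (Lemma \ref{lem_barrier}) says that if the LE is positive, then an approximate solution is exponentially small at any site whose phase lies in a certain set of almost full measure. Applied to $H$, it lets us cut an approximate eigenfunction down to $q$ sites at a cost exponentially small in $q$. Applied to $\widehat H$, it shows that the Fourier transform of the resulting vector is exponentially small on almost all of the circle. A normalized polynomial of degree less than $q$ cannot be that small.

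Several of these ideas have a history. That a localized state forces the dual LE to vanish goes back to Aubry and Andr\'e \cite{AA}; see also Delyon \cite{De} and \cite[Appendix F]{JM}. Approximate Bloch waves were built from truncated solutions by Avila and Jitomirskaya \cite{AJ}. Finding good phases on every orbit by counting arcs is a device from \cite{Ji,JL}. Proposition \ref{prop_quasi} is a variant of the truncation argument used in \cite{JK,JMa} to prove continuity of the measure of the spectrum. The closest result to Theorem \ref{thm_dich} is due to Ge, Jitomirskaya, You and Zhou \cite{GJYZ}. They characterize the spectrum of an analytic Schr\"odinger operator by the vanishing of either its LE or its lowest dual LE, as a consequence of a quantitative version of the global theory. Our contribution is the direct argument just outlined, and in particular the observation that exponentially accurate approximate eigenfunctions along one sequence of scales can replace localization (Proposition \ref{prop_dualzero}).

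The paper is arranged as follows. Sec.~\ref{sec_jacobi} treats general operators (\ref{eq_ham}) and constructs the approximate eigenfunctions. Sec.~\ref{sec_ehm} verifies the duality relations for extended Harper's model. Theorem \ref{thm_dich} is proven in Sec.~\ref{sec_dich} and Theorem \ref{thm_main} in Sec.~\ref{sec_eval}. Sec.~\ref{sec_concl} comments on the scope of the method. Appendix \ref{app_thouless} contains the standard proof of Thouless' formula, in a form that allows $c$ to vanish. We take for granted only the ergodic theorems of Birkhoff and Kingman, Dirichlet's approximation theorem, Weyl's criterion for the spectrum, and textbook facts on subharmonic functions \cite{Ra}.

\section{Approximate eigenfunctions} \label{sec_jacobi}

\subsection{Jacobi cocycles with positive exponent}

In this section $c\not\equiv0$ and $v$ are arbitrary trigonometric polynomials, with $v$ real. We drop the superscript $E$. Vectors in $\mathbb{C}^2$ carry the Euclidean norm $\abs{\cdot}$, matrices carry the Hilbert--Schmidt norm, and $\abs{F}$ is the Lebesgue measure of $F\subseteq\T$.

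Put $\pi_n(x):=\prod_{j=0}^{n-1}c(x+j\beta)$. Since $\log\abs{c}$ is integrable and
\[
\norm{A_n(x)}^2\geq\abs{\det A_n(x)}=\abs{\pi_n(x)\pi_n(x-\beta)},
\]
we have $\Lambda(E)\geq I(c)>-\infty$, and so $L(E)\geq0$. By the ergodic theorems,
\begin{equation} \label{eq_erg}
\tfrac1n\log\norm{A_n(x)}\to\Lambda(E), \qquad \tfrac1n\log\abs{\pi_n(x)}\to I(c)
\end{equation}
almost everywhere, and hence in measure.

We denote by $\adj Q$ the adjugate of a $2\times2$ matrix $Q$. Recall that $\norm{\adj Q}=\norm{Q}$ and $\adj(PQ)=\adj Q\,\adj P$. For all $2\times2$ matrices $P,Q$ and all $w\in\mathbb{C}^2$,
\begin{equation} \label{eq_matrix}
\norm{PQ}\,\abs{w}\leq\norm{Q}\,\abs{Pw}+\norm{P}\,\abs{(\adj Q)w} .
\end{equation}
Indeed, on replacing $P,Q$ by $PR,R^{-1}Q$ with $R\in SU(2)$, we may assume $w=(1,0)^T$. Now $PQ$ is the first column of $P$ times the first row of $Q$, plus the second column of $P$ times the second row of $Q$. The first column of $P$ is $Pw$, and the second row of $Q$ has length $\abs{(\adj Q)w}$. This gives (\ref{eq_matrix}).

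For a sequence $\psi\in\mathbb{C}^\Z$ we write $\Psi_k:=(\psi_k,\psi_{k-1})^T$, and we let $H_\theta$ act on $\psi$ by the formula (\ref{eq_ham}).

\begin{lemma} \label{lem_barrier}
Let $E\in\mathbb{R}$ with $L(E)>0$. There are constants $\gamma>0$ and $K,D\geq1$, and sets $F_n\subseteq\T$, $n\geq1$, with the following properties.
\begin{itemize}
\item[(i)] $F_n$ is a union of at most $Dn$ arcs, and $\abs{F_n}\to1$ as $n\to\infty$.
\item[(ii)] If $\theta+k\beta\in F_n$, $\psi\in\mathbb{C}^\Z$, and $f=(H_\theta-E)\psi$, then
\begin{equation} \label{eq_barrier}
\abs{\Psi_k}\leq\ee^{-\gamma n}\bigl(\abs{\Psi_{k+n}}+\abs{\Psi_{k-n}}\bigr)+K^n\max_{\abs{j-k}\leq n}\abs{f_j} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(E)$ and $\epsilon=L(E)/8$. For $\theta\in\T$ set
\[
P=A_n(\theta), \quad Q=A_n(\theta-n\beta), \quad a_+=\pi_n(\theta), \quad a_-=\overline{\pi_n(\theta-(n+1)\beta)} ,
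\]
so that $PQ=A_{2n}(\theta-n\beta)$. Let $F_n$ be the set of $\theta$ for which
\begin{equation} \label{eq_good}
\norm{PQ}\geq\ee^{2n(\Lambda-\epsilon)}, \qquad \norm{P},\norm{Q}\leq\ee^{n(\Lambda+\epsilon)}, \qquad \abs{a_+},\abs{a_-}\leq\ee^{n(I(c)+\epsilon)} .
\end{equation}
By (\ref{eq_erg}) and translation invariance of the measure, $\abs{F_n}\to1$. After squaring, each of the five conditions says that a real trigonometric polynomial of degree $O(n)$ is non-negative. So $F_n$ is closed and has $O(n)$ boundary points. This proves (i), single points being counted as arcs.

In (ii) we may assume $k=0$, by shifting $\psi$ and $\theta$. With $c_j:=c(\theta+j\beta)$, the definition of $f$ gives
\begin{align*}
A(\theta+j\beta)\,\Psi_j&=c_j\Psi_{j+1}-(f_j,0)^T, \\
\bigl(\adj A(\theta+j\beta)\bigr)\Psi_{j+1}&=\overline{c_{j-1}}\,\Psi_j-(0,f_j)^T .
\end{align*}
Iterate the first identity for $j=0,\dots,n-1$ and the second for $j=-1,\dots,-n$. With $C:=\max_x\norm{A(x)}$, which also bounds $\abs{c}$, this yields
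\[
\abs{P\Psi_0-a_+\Psi_n},\ \abs{(\adj Q)\Psi_0-a_-\Psi_{-n}}\ \leq\ nC^{n-1}\max_{\abs{j}\leq n}\abs{f_j} .
\]
For $\theta\in F_n$, we apply (\ref{eq_matrix}) with $w=\Psi_0$ and use (\ref{eq_good}):
\[
\abs{\Psi_0}\leq\ee^{-n(\Lambda-3\epsilon)}\Bigl(\ee^{n(I(c)+\epsilon)}\bigl(\abs{\Psi_n}+\abs{\Psi_{-n}}\bigr)+2nC^{n-1}\max_{\abs{j}\leq n}\abs{f_j}\Bigr).
\]
This is (\ref{eq_barrier}) with $\gamma=L(E)-4\epsilon=L(E)/2$ and a suitable $K$.
\end{proof}

\begin{remark}
We never divided by $c$ or inverted a matrix. For this reason zeros of $c$ cause no difficulty.
\end{remark}

\subsection{Truncation}

\begin{prop} \label{prop_quasi}
Let $E$ be in the spectrum of $H_\theta$, and suppose $L(E)>0$. Then there is $\alpha>0$ such that, for infinitely many $q\in\mathbb{N}$, some $\phi\in l^2(\Z)$ supported on at most $q$ consecutive sites satisfies
\begin{equation} \label{eq_quasi}
\norm{\phi}=1, \qquad \norm{(H_\theta-E)\phi}\leq\ee^{-\alpha q} .
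\end{equation}
\end{prop}

\begin{proof}
By Dirichlet's theorem, there are reduced fractions $p/q$ with $q$ arbitrarily large and $\abs{\beta-p/q}<q^{-2}$. Take such a large $q$, and apply Lemma \ref{lem_barrier} with $n=\lfloor q/(8D)\rfloor$. Since $\abs{F_n}\geq\frac12$, the set $F_n$ contains an arc of length at least $1/(2Dn)\geq4/q$. Any $q$ consecutive points of the orbit $(\theta+k\beta)_k$ are obtained from $q$ equally spaced points by moving each by less than $1/q$. So one of them lies in this arc. Hence the set
\[
S:=\{k\in\Z:\theta+k\beta\in F_n\}
\]
cuts $\Z$ into intervals $J=[a,b)$ of at most $q$ sites each, where $a<b$ are consecutive elements of $S$.

By Weyl's criterion, there is a unit vector $\psi\in l^2(\Z)$ such that $f=(H_\theta-E)\psi$ satisfies $\sqrt{2n+1}\,K^n\norm{f}\leq\ee^{-\gamma n}$. Take the $l^2$ norm of (\ref{eq_barrier}) over $k\in S$. As $\sum_{k\in\Z}\abs{\Psi_k}^2=2$, we get
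\[
\Bigl(\sum_{k\in S}\abs{\Psi_k}^2\Bigr)^{1/2}\leq2\sqrt2\,\ee^{-\gamma n}+\sqrt{2n+1}\,K^n\norm{f}\leq4\ee^{-\gamma n} .
\]
Let $\chi_J$ be the indicator function of $J=[a,b)$. The commutator of $H_\theta$ with $\chi_J$ involves only the bonds $(a-1,a)$ and $(b-1,b)$, so
\[
\norm{(H_\theta-E)\chi_J\psi}\leq\norm{\chi_Jf}+\norm{c}_\infty\bigl(\abs{\Psi_a}+\abs{\Psi_b}\bigr).
\]
Taking the $l^2$ norm over $J$, we find
\[
\Bigl(\sum_J\norm{(H_\theta-E)\chi_J\psi}^2\Bigr)^{1/2}\leq\bigl(1+8\norm{c}_\infty\bigr)\ee^{-\gamma n}=:\eta,
\]
whereas $\sum_J\norm{\chi_J\psi}^2=1$. Thus some $\chi_J\psi\neq0$ satisfies $\norm{(H_\theta-E)\chi_J\psi}\leq\eta\norm{\chi_J\psi}$. Normalizing it gives (\ref{eq_quasi}) for any fixed $\alpha<\gamma/(8D)$, once $q$ is large.
\end{proof}

\section{Extended Harper's model and its dual} \label{sec_ehm}

From now on $H_\theta$ and $\widehat H_x$ have the coefficients (\ref{eq_ehm}) and (\ref{eq_dual}). Since $c\not\equiv0$ and $\hat c\not\equiv0$, Sec.~\ref{sec_jacobi} applies to both, even if $\lambda_2=0$. The two lemmas below are well known \cite{AA,AS,MZ}; we include the computations.

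For a finitely supported sequence $\phi$, define
\[
W_\phi(x):=\sum_k\phi_k\,e(kx), \qquad (U_{\theta,x}\phi)_m:=e(m\theta)\,W_\phi(x+m\beta), \quad m\in\Z .
\]

\begin{lemma} \label{lem_duality}
For all $\theta,x\in\T$ and all finitely supported $\phi$,
\[
\widehat H_xU_{\theta,x}\phi=U_{\theta,x}H_\theta\phi .
\]
\end{lemma}

\begin{proof}
Let $(T^\theta_{j,l}\phi)_k:=e\bigl(j(\theta+k\beta)+jl\beta/2\bigr)\phi_{k+l}$ and $S^\theta_{j,l}:=T^\theta_{j,l}+T^\theta_{-j,-l}$. Then
\begin{align*}
H_\theta&=S^\theta_{1,0}+\lambda_2S^\theta_{0,1}+\lambda_1S^\theta_{1,1}+\lambda_3S^\theta_{-1,1}, \\
\widehat H_x&=S^x_{0,1}+\lambda_2S^x_{-1,0}+\lambda_1S^x_{-1,1}+\lambda_3S^x_{-1,-1} .
\end{align*}
Shifting the summation index by $l$ gives
\[
(U_{\theta,x}T^\theta_{j,l}\phi)_m=e\bigl(-l(x+m\beta)-jl\beta/2\bigr)\,(U_{\theta,x}\phi)_{m+j}=(T^x_{-l,j}U_{\theta,x}\phi)_m .
\]
The substitution $(j,l)\mapsto(-l,j)$ takes the expression for $H_\theta$ to the one for $\widehat H_x$.
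\end{proof}

\begin{lemma} \label{lem_aa}
For every $E\in\mathbb{R}$, $L(E)+I(c)=\widehat L(E)+I(\hat c)$.
\end{lemma}

\begin{proof}
Let $d\geq0$ be an integer. By Lemma \ref{lem_duality}, $U_{\theta,x}H_\theta^d\delta_0=\widehat H_x^dU_{\theta,x}\delta_0$. At the site $0$ this reads, in terms of matrix elements,
\[
\sum_kH_\theta^d(k,0)\,e(kx)=\sum_m\widehat H_x^d(0,m)\,e(m\theta),
\]
where both sums are finite. Integrating in $\theta$ and $x$, we obtain
\[
\int_\T H_\theta^d(0,0)\,\ud\theta=\int_\T\widehat H_x^d(0,0)\,\ud x .
\]
So the two density of states measures, which have compact support, have the same moments and are equal. By Thouless' formula (Proposition \ref{prop_thouless}), both sides of the asserted identity equal the logarithmic potential of this measure at $E$.
\end{proof}

\section{Vanishing of the dual exponent} \label{sec_dich}

Theorem \ref{thm_dich} follows at once from Proposition \ref{prop_quasi} and the next statement.

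\begin{prop} \label{prop_dualzero}
Let $E\in\mathbb{R}$, $\theta\in\T$, and $\alpha>0$. Suppose that, for infinitely many $q$, some $\phi$ supported on at most $q$ consecutive sites satisfies (\ref{eq_quasi}). Then $\widehat L(E)=0$.
\end{prop}

\begin{proof}
Suppose $\widehat L(E)>0$, and let $\gamma$, $K$, $F_n$ now be given by Lemma \ref{lem_barrier} for the \emph{dual} family. Fix $\delta>0$ with $K^\delta\leq\ee^{\alpha/2}$, and then $\kappa>0$ with $4\kappa<\min\{\gamma\delta,\alpha/2\}$. Take one of the given $q$, which we assume large, and its vector $\phi$. Put $n=\lfloor\delta q\rfloor$ and $f=(H_\theta-E)\phi$.

The vector $f$ is supported on at most $q+2$ sites. By the Cauchy--Schwarz inequality,
\[
\abs{W_\phi}\leq\sqrt q, \qquad \abs{W_f}\leq\sqrt{q+2}\,\ee^{-\alpha q} \qquad\text{on }\T .
\]
For $x\in F_n$, apply (\ref{eq_barrier}) at $k=0$ to the operator $\widehat H_x$ and the sequence $U_{\theta,x}\phi$. This sequence has the value $W_\phi(x)$ at the site $0$, and $(\widehat H_x-E)U_{\theta,x}\phi=U_{\theta,x}f$ by Lemma \ref{lem_duality}. Therefore
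\begin{equation} \label{eq_small}
\abs{W_\phi(x)}\leq2\sqrt{2q}\,\ee^{-\gamma n}+K^n\sqrt{q+2}\,\ee^{-\alpha q}\leq\ee^{-4\kappa q}, \qquad x\in F_n .
\end{equation}

Write $\abs{W_\phi(x)}=\abs{g(e(x))}$, where $g$ is the polynomial of degree less than $q$ whose coefficients are the entries of $\phi$. Let $r=\ee^{-\kappa}$, and let $\mathcal{P}_r$ be the Poisson kernel of the unit disc at radius $r$. It has integral $1$ over $\T$, and it is bounded by a constant independent of $q$. Since $\abs{F_n}\to1$, for large $q$ we have $\int_{F_n}\mathcal{P}_r(y-x)\,\ud x\geq\frac12$ for every $y\in\T$. Subharmonicity of $\log\abs{g}$ and (\ref{eq_small}) then give
\[
\log\abs{g(re(y))}\leq\int_\T\mathcal{P}_r(y-x)\log\abs{W_\phi(x)}\,\ud x\leq-2\kappa q+\log\sqrt q .
\]
On the other hand, the coefficients of $g$ form a unit vector. By Parseval's identity,
\[
\ee^{-2\kappa q}=r^{2q}\leq\int_\T\abs{g(re(y))}^2\,\ud y\leq q\,\ee^{-4\kappa q} .
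\]
This is false for large $q$.
\end{proof}

\section{Evaluation of the exponent} \label{sec_eval}

Let $s:=\lambda_1+\lambda_3$, and for $t\geq0$ let
\[
M(t):=\exp\int_\T\log\abs{\lambda_1e(x)+t+\lambda_3e(-x)}\,\ud x .
\]
The substitution $x\mapsto-x$ shows that $M$ is symmetric in $\lambda_1$ and $\lambda_3$. Thus $I(c)=\log M(\lambda_2)$ and $I(\hat c)=\log M(1)$. We recall the evaluation of $M$ by Jensen's formula (cf.\ \cite{JKS}).

\begin{obs} \label{obs_jensen}
We have
\[
M(t)=\begin{cases}\max\{\lambda_1,\lambda_3\} & \text{if } 0\leq t\leq s, \\[1ex] \frac12\bigl(t+\sqrt{t^2-4\lambda_1\lambda_3}\bigr) & \text{if } t\geq s .\end{cases}
\]
In particular, $M$ is non-decreasing.
\end{obs}

\begin{proof}
The two expressions agree at $t=s$. By symmetry assume $\lambda_1\geq\lambda_3$, so that $\lambda_1\geq\abs{\lambda_3}$. If $\lambda_1=0$, then $M(t)=t$, as claimed. Otherwise Jensen's formula gives $M(t)=\lambda_1\max\{1,\abs{z_1}\}\max\{1,\abs{z_2}\}$, where $z_1,z_2$ are the roots of $h(z)=\lambda_1z^2-tz+\lambda_3$. Since $\abs{z_1z_2}\leq1$, at most one root lies outside the closed unit disc. Such a root must be real, and it is positive because $z_1+z_2\geq0$. Hence it exists exactly when $h(1)=s-t<0$, and it then equals $(t+\sqrt{t^2-4\lambda_1\lambda_3})/(2\lambda_1)$.
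\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The numbers $L(E)$ and $\widehat L(E)$ are non-negative, and one of them is zero by Theorem \ref{thm_dich}. By Lemma \ref{lem_aa}, their difference is $I(\hat c)-I(c)$. Hence
\begin{equation} \label{eq_final}
L(E)=\max\{0,\,I(\hat c)-I(c)\}=\max\Bigl\{0,\ \log\frac{M(1)}{M(\lambda_2)}\Bigr\}.
\end{equation}
We now use Observation \ref{obs_jensen}. In region II, $\lambda_2\geq1$ gives $M(1)\leq M(\lambda_2)$. In region III, both $1$ and $\lambda_2$ lie in $[0,s]$, so $M(1)=M(\lambda_2)$. In both cases $L(E)=0$. In region I we have $s\leq1$ and $\lambda_2\leq1$, so
\[
M(1)=\tfrac12\bigl(1+\sqrt{1-4\lambda_1\lambda_3}\bigr)\geq M(\lambda_2).
\]
Substituting the value of $M(\lambda_2)$ into (\ref{eq_final}) gives (\ref{eq_main}).
\end{proof}

\section{Remarks on other Jacobi operators} \label{sec_concl}

\begin{enumerate}
\item The particular couplings mattered only in Sec.~\ref{sec_eval}. Consider any operator $H_\theta=\sum_{\abs{j},\abs{l}\leq1}h_{j,l}T^\theta_{j,l}$ with complex coefficients satisfying $h_{-j,-l}=\overline{h_{j,l}}$. Both it and its dual $\sum h_{j,l}T^x_{-l,j}$ are of the form (\ref{eq_ham}), with
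\[
c(x)=\sum_jh_{j,1}\,e\bigl(j(x+\tfrac\beta2)\bigr), \qquad \hat c(x)=\sum_lh_{1,l}\,e\bigl(-l(x+\tfrac\beta2)\bigr).
\]
If neither function vanishes identically, the same proof gives $L(E)=\max\{0,I(\hat c)-I(c)\}$ on the spectrum.

\item The argument works at one energy, one coupling and one frequency, and at real phases. It does not recover the continuity theorem for analytic cocycles or the formula for the complexified LE, which are separate results of \cite{JM}. It shows that Theorem \ref{thm_main} needs neither.
\end{enumerate}

\appendix

\section{Thouless' formula} \label{app_thouless}

For a family (\ref{eq_ham}), the density of states $N$ is the average over $\theta$ of the spectral measure of $H_\theta$ at $\delta_0$. It has compact support, and its moments are $\int_\T H_\theta^d(0,0)\,\ud\theta$. The definitions (\ref{eq_A}) and (\ref{eq_le}), the bound $\Lambda\geq I(c)$, and (\ref{eq_erg}) remain valid for complex energies. The following proof is that of Craig and Simon \cite{CS}.

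\begin{prop} \label{prop_thouless}
For every $z\in\mathbb{C}$, $\Lambda(z)=\int\log\abs{z-t}\,\ud N(t)$.
\end{prop}

\begin{proof}
Denote the right hand side by $u(z)$. Let $H_{\theta,n}$ be the restriction of $H_\theta$ to the sites $0,\dots,n-1$, and put $\Delta_n(\theta):=\det(z-H_{\theta,n})$. For fixed $d$,
\[
\tr H_{\theta,n}^d=\sum_{k=0}^{n-1}H^d_{\theta+k\beta}(0,0)+O(1).
\]
Since every orbit is equidistributed, the normalized eigenvalue counting measures of $H_{\theta,n}$ converge weakly to $N$. They are supported in a fixed compact interval. So for $z\notin\mathbb{R}$ we have $\frac1n\log\abs{\Delta_n(\theta)}\to u(z)$ for every $\theta$.

With $c_j=c(\theta+j\beta)$, $\Delta_0=1$ and $\Delta_{-1}=0$, induction on $n$ shows
\[
A^z_n(\theta)=\begin{pmatrix}\Delta_n(\theta) & -\overline{c_{-1}}\,\Delta_{n-1}(\theta+\beta) \\ c_{n-1}\Delta_{n-1}(\theta) & -c_{n-1}\overline{c_{-1}}\,\Delta_{n-2}(\theta+\beta)\end{pmatrix}.
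\]
As $c$ is bounded, $\frac1n\log\norm{A_n^z(\theta)}\to u(z)$. By (\ref{eq_erg}), $\Lambda=u$ off the real axis.

Finally, the functions $z\mapsto\frac1n\int_\T\log\norm{A_n^z(x)}\,\ud x$ are subharmonic, and they decrease to $\Lambda$ along $n=2^k$ because the norm is submultiplicative. Hence $\Lambda$ is subharmonic, as is $u$. Two subharmonic functions that agree almost everywhere in $\mathbb{C}$ agree everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Andr\'e, \emph{Analyticity breaking and Anderson localization in incommensurate lattices}, Ann. Israel Phys. Soc. \textbf{3} (1980), 133--164.

\bibitem{Av} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. \textbf{215} (2015), 1--54.

\bibitem{AJ} A. Avila and S. Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. \textbf{12} (2010), 93--131.

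\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. \textbf{16} (2014), 1915--1935.

\bibitem{AS} J. Avron and B. Simon, \emph{Almost periodic Schr\"odinger operators. II. The integrated density of states}, Duke Math. J. \textbf{50} (1983), 369--391.

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. \textbf{108} (2002), 1203--1218.

\bibitem{CS} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem{De} F. Delyon, \emph{Absence of localisation in the almost Mathieu equation}, J. Phys. A \textbf{20} (1987), L21--L23.

\bibitem{GJYZ} L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, \emph{Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators}, arXiv:2306.16387.

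\bibitem{HTHK} J. H. Han, D. J. Thouless, H. Hiramoto, and M. Kohmoto, \emph{Critical and bicritical properties of Harper's equation with next-nearest-neighbor coupling}, Phys. Rev. B \textbf{50} (1994), 11365.

\bibitem{Ji} S. Jitomirskaya, \emph{Metal-insulator transition for the almost Mathieu operator}, Ann. of Math. \textbf{150} (1999), 1159--1175.

\bibitem{JKS} S. Jitomirskaya, D. A. Koslover, and M. S. Schulteis, \emph{Localization for a family of one-dimensional quasiperiodic operators of magnetic origin}, Ann. Henri Poincar\'e \textbf{6} (2005), 103--124.

\bibitem{JK} S. Jitomirskaya and I. Krasovsky, \emph{Continuity of the measure of the spectrum for discrete quasiperiodic operators}, Math. Res. Lett. \textbf{9} (2002), 413--421.

\bibitem{JL} S. Jitomirskaya and Y. Last, \emph{Power law subordinacy and singular spectra. II. Line operators}, Comm. Math. Phys. \textbf{211} (2000), 643--658.

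\bibitem{JM} S. Jitomirskaya and C. A. Marx, \emph{Analytic quasi-periodic cocycles with singularities and the Lyapunov exponent of extended Harper's model}, Comm. Math. Phys. \textbf{316} (2012), 237--267; Erratum, \textbf{317} (2013), 269--271; arXiv:1010.0751.

\bibitem{JMa} S. Jitomirskaya and R. Mavi, \emph{Continuity of the measure of the spectrum for quasiperiodic Schr\"odinger operators with rough potentials}, Comm. Math. Phys. \textbf{325} (2014), 585--601.

\bibitem{MZ} V. A. Mandelshtam and S. Ya. Zhitomirskaya, \emph{1D-quasiperiodic operators. Latent symmetries}, Comm. Math. Phys. \textbf{139} (1991), 589--604.

\bibitem{Ma} C. A. Marx, \emph{Singular components of spectral measures for ergodic Jacobi matrices}, J. Math. Phys. \textbf{52} (2011), 073508.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Th} D. J. Thouless, \emph{Bandwidths for a quasiperiodic tight-binding model}, Phys. Rev. B \textbf{28} (1983), 4272--4276.

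\end{thebibliography}

\end{document}
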